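# An elementary proof of the comparison theorem for ∞-adic and finite multiple zeta values in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsui constructed a Kaneko–Zagier-type homomorphism from Thakur's multiple zeta values onto a quotient of the algebra of finite multiple zeta values. We give a short proof of his full theorem, starting from the definitions. Both kinds of values are images of one ring $R$ of truncated sums, and a dimension count shows that the ∞-adic algebra is $R$ modulo a single element. We also prove the linear independence needed for this count, without $t$-motives or any transcendence criterion.

## 1. Introduction

### The theorem

Let $A=\mathbb F_q[\theta]$, $K=\mathbb F_q(\theta)$ and $K_\infty=\mathbb F_q(\!(1/\theta)\!)$, with $|\theta|=q$. Let
$$\mathcal A_K=\Big(\prod_v A/(v)\Big)\Big/\Big(\bigoplus_v A/(v)\Big),$$
where $v$ runs over the monic irreducible polynomials. Put $L_d=\prod_{i=1}^d(\theta-\theta^{q^i})$. An *index* is a possibly empty tuple $\mathbf s=(s_1,\dots,s_r)$ of positive integers, and its weight is $\operatorname{wt}\mathbf s=\sum s_i$.

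We work with sequences $f=(f(d))_{d\ge0}$ in $K$, multiplied termwise. Define
$$\lambda(d)=\frac1{L_d},\qquad S_k(d)=\sum_{a\text{ monic},\ \deg a=d}a^{-k},$$
$$Z_{\mathbf s}(d)=\sum_{d>d_1>\dots>d_r\ge0}\ \prod_i S_{s_i}(d_i),\qquad 
Z^*_{\mathbf s}(d)=(-1)^r\sum_{0\le d_1\le\dots\le d_r<d}\ \prod_i S_{s_i}(d_i).$$
Define $H_{\mathbf s}$ and $H^*_{\mathbf s}$ in the same way, with $\lambda^k$ in place of $S_k$. For $\mathbf s=\varnothing$ all four sequences are the constant $1$. Whenever they make sense, put
$$\lim f=\lim_{d\to\infty}f(d)\in K_\infty,\qquad \operatorname{red}f=\big(f(\deg v)\bmod v\big)_v\in\mathcal A_K .$$
The values in the theorem are, by definition, the following.

| $f$ | $Z_{\mathbf s}$ | $H_{\mathbf s}$ | $Z^*_{\mathbf s}$ | $H^*_{\mathbf s}$ |
|---|---|---|---|---|
| $\lim f$ | $\zeta_A(\mathbf s)$ | $\mathrm{Li}_{\mathbf s}(\mathbf 1)$ | $\zeta_A^{\star\text{-inv}}(\mathbf s)$ | $\mathrm{Li}^{\star\text{-inv}}_{\mathbf s}(\mathbf 1)$ |
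| $\operatorname{red}f$ | $\zeta_{\mathcal A_K}(\mathbf s)$ | $\mathrm{Li}_{\mathcal A_K,\mathbf s}(\mathbf 1)$ | $\zeta_{\mathcal A_K}^{\star\text{-inv}}(\mathbf s)$ | $\mathrm{Li}^{\star\text{-inv}}_{\mathcal A_K,\mathbf s}(\mathbf 1)$ |

Let $\mathfrak Z_\infty$ be the $K$-span of the $\zeta_A(\mathbf s)$, and let $\mathfrak Z_{\mathcal A_K}$ be the $K$-span of the $\zeta_{\mathcal A_K}(\mathbf s)$. Put
$$\mathfrak g=\zeta_{\mathcal A_K}(q)-L_1\zeta_{\mathcal A_K}(1,q-1).$$

**Theorem 1** (Tsui [Ts1, Theorem 1.3]). *The spaces $\mathfrak Z_\infty$ and $\mathfrak Z_{\mathcal A_K}$ are $K$-algebras, containing respectively all the limits and all the reductions in the table. There is a surjective $K$-algebra homomorphism*
$$\widetilde\Phi:\mathfrak Z_\infty\longrightarrow \mathfrak Z_{\mathcal A_K}/\mathfrak g\,\mathfrak Z_{\mathcal A_K}$$
*such that*
$$\widetilde\Phi(\lim f)=\operatorname{red}f \bmod \mathfrak g\,\mathfrak Z_{\mathcal A_K}$$
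*for every index $\mathbf s$ and every $f\in\{Z_{\mathbf s},H_{\mathbf s},Z^*_{\mathbf s},H^*_{\mathbf s}\}$. It kills $\zeta_A(q-1)$, and so induces a surjective homomorphism*
$$\mathfrak Z_\infty/\zeta_A(q-1)\mathfrak Z_\infty\longrightarrow\mathfrak Z_{\mathcal A_K}/\mathfrak g\,\mathfrak Z_{\mathcal A_K}.$$

### Previous work

To my knowledge, Tsui's is the only earlier proof. It takes explicit generators for all relations among the ∞-adic values, for both $\zeta$ and $\mathrm{Li}$, and computes their finite realizations. It relies on the following results.

1. Thakur's basis conjecture, proved in [CCM] and [IKLNP] after work of Ngo Dac [ND], and the independence of different weights [Cha]. These rest on the Anderson–Brownawell–Papanikolas criterion [ABP].
2. The description of all relations [CCM, Mis] through the operators $\mathscr B,\mathscr C,\mathscr{BC}$ on binary relations [Tod, ND].
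3. The $q$-shuffle product formulas for ∞-adic and finite values (see [Shi]).
4. Three lemmas on evaluation maps from [Ts2], for the $\star$-inverse values.

### What is new

The contribution of this paper is a proof that uses none of these results. Let $R$ be the $K$-span of the sequences $H_{\mathbf s}$, and define a sequence $g$ by
$$g(0)=0,\qquad g(d)=L_{d-1}^{-q}\quad(d\ge1).$$

**Theorem 2.** *$R$ is a $K$-algebra containing $g$, and $\lim$ induces an isomorphism $R/gR\cong\mathfrak Z_\infty$.*

The map $\widetilde\Phi$ is then just $\operatorname{red}$ taken modulo $g$. Multiplicativity and the four compatibilities are automatic, because all four families of sequences lie in $R$.

Let $J$ be the set of indices with no entry divisible by $q$, and let $J_w$ be its subset of weight $w$. One summation by parts bounds the weight $w$ part of $R/gR$ by $\#J_w$ (§3). The matching lower bound is the following.

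**Proposition 3.** *The values $\mathrm{Li}_{\mathbf s}(\mathbf 1)$, $\mathbf s\in J$, are linearly independent over $K$.*

This proposition is known: it is the transcendental part of item 1, which Tsui quotes. Sections 2–4 therefore already replace Tsui's argument together with items 2–4. Section 5 removes item 1 as well, by a new two-step elementary proof of Proposition 3.

### Borrowed ideas

The generating function in §2 is Carlitz's [Car], and identities (4) and (7) are Thakur's [Tha]. That the $\zeta$-values and $\mathrm{Li}$-values span the same space is known [CCM, IKLNP, IKN]. The congruences (8) correspond to the carry relations of Im, Kim and Ngo Dac [IKN], reduced modulo $\theta$. The set $J$, and its comparison with Thakur's indices, come from [ND, CCM, IKLNP].

Theorem 2 could also be extracted from item 2 and the proof of [Ts1, Lemma 3.4]. Relations among truncated sums are studied in [Hu]. The deformation of $L_d$ in §5 is due to Denis [Den], who used it for Carlitz logarithms (see also [Est]). The approximations used there are classical simultaneous Padé approximations.

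## 2. One ring contains all the truncated sums

For a sequence $f$ and an integer $j\ge0$, put
$$\Delta f(d)=f(d+1)-f(d),\qquad I_jf(d)=\sum_{0\le i<d}\lambda(i)^jf(i).$$
Then $H_{(j,\mathbf s)}=I_jH_{\mathbf s}$ for $j\ge1$. Let $\Lambda_w$ be the $A$-span and $R_w$ the $K$-span of the $H_{\mathbf s}$ of weight $w$. Both are zero for $w<0$.

Splitting a double sum according to the order of its two variables gives
$$I_jf\cdot I_kh=I_j(f\cdot I_kh)+I_k(h\cdot I_jf)+I_{j+k}(fh).$$
By induction on the weight, $\Lambda_w\Lambda_{w'}\subseteq\Lambda_{w+w'}$. Hence $R=\sum_wR_w$ is a $K$-algebra.

We have $\lambda(d)\to0$, and $v\mid L_d$ if and only if $d\ge\deg v$. So $\lim:R\to K_\infty$ and $\operatorname{red}:R\to\mathcal A_K$ are well-defined $K$-algebra homomorphisms.

**Lemma 4.**

(a) *The $Z_{\mathbf s}$ of weight $w$ span $R_w$. If all entries of $\mathbf s$ are at most $q$, then $Z_{\mathbf s}=H_{\mathbf s}$.*

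(b) *All $Z^*_{\mathbf s}$ and $H^*_{\mathbf s}$ lie in $R$.*

*Proof.* (a) We first recall Carlitz's computation. Let
$$E_d(x)=x\prod_{0\ne a\in A,\ \deg a<d}(1-x/a),\qquad e_d=E_d(\theta^d).$$
By induction, $E_d$ is $\mathbb F_q$-linear and
$$E_{d+1}=E_d-e_d^{1-q}E_d^{\,q}, \tag{1}$$
since both sides have the same degree, roots and linear term.

The polynomial $E_{d+1}(\theta x)-\theta E_{d+1}(x)$ is a polynomial in $x^q$ that vanishes at the roots of $E_d$, so it is divisible by $E_d^{\,q}$. Comparing leading terms shows that it equals $(\theta-\theta^{q^{d+1}})e_d^{1-q}E_d^{\,q}$. Setting $x=\theta^d$ gives $e_{d+1}=(\theta-\theta^{q^{d+1}})e_d$. Thus $e_d=L_d$.

The roots of $L_d-E_d(x)$ are therefore the monic polynomials of degree $d$. Since $E_d'=1$, logarithmic differentiation gives
$$\sum_{k\ge1}S_k(d)x^{k-1}=\sum_{a\text{ monic},\ \deg a=d}\frac1{a-x}=\frac1{L_d-E_d(x)}. \tag{2}$$

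Now regard $U=(E_d(x)/x)_{d\ge0}$ as a power series in $x$ whose coefficients are sequences. Equation (1) says that
$$U=1-x^{q-1}I_{q-1}(U^q).$$
By induction on $m$, the coefficient $[x^m]U$ lies in $R_m$. The same then holds for every power of $U$. Expanding (2) as a geometric series gives
$$S_k=\lambda^k+\sum_{2\le j<k}\lambda^j\,c_{k,j},\qquad c_{k,j}=[x^{k-j}]\,U^{j-1}\in R_{k-j}. \tag{3}$$
Since $U\equiv1 \pmod{x^{q-1}}$, we get $S_k=\lambda^k$ for $k\le q$. This proves the second assertion.

For the first, use induction on $w$, the case $w=0$ being trivial. If $(k,\mathbf s)$ has weight $w$, then $Z_{\mathbf s}\in R_{w-k}$, and (3) gives
$$Z_{(k,\mathbf s)}=I_0(S_kZ_{\mathbf s})\in I_kZ_{\mathbf s}+\sum_{1\le j<k}I_jR_{w-j}.$$
These $Z_{\mathbf s}$ span $R_{w-k}$. So, by induction on $k$, the $Z$'s of weight $w$ with first entry at most $k$ span $\sum_{1\le j\le k}I_jR_{w-j}$. For $k=w$ this space is $R_w$.

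(b) For $r\ge1$ we have the standard identity
$$\sum_{i=0}^rZ_{(s_1,\dots,s_i)}\,Z^*_{(s_{i+1},\dots,s_r)}=0.$$
Indeed, a tuple $(d_1,\dots,d_r)$ that contributes to this sum has the shape $d_1>\dots>d_k\le d_{k+1}\le\dots\le d_r$. It contributes exactly for $i=k-1$ and $i=k$, with opposite signs. As $R$ is a ring, induction on $r$ gives $Z^*_{\mathbf s}\in R$. The same argument applies to $H^*_{\mathbf s}$. ∎

## 3. The upper bound

We first show that
$$g=L_1\,\lambda\,H_{(q-1)}. \tag{4}$$
The sequences $L_d\,g(d)$ and $L_1H_{(q-1)}(d)$ both vanish at $d=0$. They also have the same differences, because
$$L_{d+1}\,g(d+1)-L_d\,g(d)=\frac{(\theta-\theta^{q^{d+1}})-(\theta-\theta^{q^d})^q}{L_d^{q-1}}=\frac{L_1}{L_d^{q-1}}\qquad(d\ge0).$$
This proves (4). It follows that
$$I_j(gf)=L_1\,I_{j+1}\big(H_{(q-1)}f\big)\qquad(j\ge0). \tag{5}$$

Since $g(d+1)=\lambda(d)^q$, we have $\Delta(gf)=\lambda^q(f+\Delta f)-gf$. Summing, and using $g(0)=0$ and (5), we obtain the key identity
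$$gf=I_qf+I_q\Delta f-L_1\,I_1\big(H_{(q-1)}f\big). \tag{6}$$
For $f=1$ it reads
$$g=H_{(q)}-L_1H_{(1,q-1)}\in\Lambda_q. \tag{7}$$

**Lemma 5.** $\dim_K R_w/gR_{w-q}\le\#J_w$.

*Proof.* Put $N_w=g\Lambda_{w-q}+\theta\Lambda_w$. The dimension in question is the rank of the finitely generated $A$-module $\Lambda_w/g\Lambda_{w-q}$. It is therefore at most the dimension of this module modulo $\theta$, which is $\dim_{\mathbb F_q}\Lambda_w/N_w$.

Note that $\theta\mid L_1$. We claim that, for all indices $\mathbf m,\mathbf n$ and all $k\ge1$,
$$H_{(\mathbf m,q)}\equiv0,\qquad H_{(\mathbf m,\,q+k,\,\mathbf n)}\equiv-H_{(\mathbf m,\,q,\,k,\,\mathbf n)}, \tag{8}$$
each modulo the $N_w$ of the appropriate weight. For $\mathbf m=\varnothing$, the first congruence is (7). The second is (6) with $f=H_{(k,\mathbf n)}$, for which $\Delta f=\lambda^kH_{\mathbf n}$. The general case follows because $I_jN_w\subseteq N_{w+j}$ for $j\ge1$, by (5).

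*Expand* an index by replacing each entry $aq+b$, where $1\le b\le q$, by $a$ copies of $q$ followed by $b$. By (8), this changes $H_{\mathbf s}$ modulo $N_w$ only by a sign. If the expansion ends in $q$, then $H_{\mathbf s}\equiv0$. Otherwise, cutting the expansion after each entry smaller than $q$ shows that it is also the expansion of a member of $J_w$. Hence the $H_{\mathbf s}$ with $\mathbf s\in J_w$ span $\Lambda_w/N_w$. ∎

## 4. Proofs of the theorems

*Proof of Theorem 2.* By §2 and (7), $R$ is an algebra containing $g$. By Lemma 4, $\lim R=\mathfrak Z_\infty$. Clearly $\lim g=0$, so $\lim$ induces a surjection $R/gR\to\mathfrak Z_\infty$.

Let $V_w$ be the image of $R_0+\dots+R_w$ in $R/gR$. Lemma 5 and Proposition 3 give
$$\dim V_w\le \#J_0+\dots+\#J_w\le\dim(\lim V_w).$$
So the surjection is injective on each $V_w$, and hence on their union $R/gR$. ∎

*Proof of Theorem 1.* By Lemma 4, $\mathfrak Z_\infty=\lim R$ and $\mathfrak Z_{\mathcal A_K}=\operatorname{red}R$. So both are algebras, and they contain the stated values. By (7) and Lemma 4(a), $\operatorname{red}g=\mathfrak g$. Define $\widetilde\Phi$ as the composite
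$$\mathfrak Z_\infty\ \cong\ R/gR\ \xrightarrow{\ \operatorname{red}\ }\ \mathfrak Z_{\mathcal A_K}/\mathfrak g\,\mathfrak Z_{\mathcal A_K}.$$
This is a surjective $K$-algebra homomorphism. It sends $\lim f$ to the class of $\operatorname{red}f$ for every $f\in R$, and in particular for $f=Z_{\mathbf s},H_{\mathbf s},Z^*_{\mathbf s},H^*_{\mathbf s}$.

Finally, (4) gives $L_1Z_{(q-1)}(d)=L_d/L_{d-1}^{\,q}$ for $d\ge1$. This vanishes modulo $v$ when $d=\deg v$. Hence $\operatorname{red}Z_{(q-1)}=0$, and $\widetilde\Phi(\zeta_A(q-1))=0$. ∎

## 5. The lower bound: proof of Proposition 3

This section does not use §§2–4. Let $z$ be a variable, and put
$$\ell_d(z)=\prod_{i=0}^{d-1}(\theta-z^{q^i}),\qquad 
F_{\mathbf s}(z)=\sum_{d_1>\dots>d_r\ge0}\ \prod_i\ell_{d_i}(z)^{-s_i}\ \in A[\![1/z]\!],\qquad F_\varnothing=1 .$$
In each series $1/(\theta-z^{q^i})$, the coefficient of $z^{-k}$ has degree at most $k$ in $\theta$. The same therefore holds for every summand of $F_{\mathbf s}$. So $F_{\mathbf s}$ converges for $|z|>|\theta|$ and can be evaluated term by term there. Since $\ell_d(\theta^q)=L_d$, we get
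$$F_{\mathbf s}(\theta^q)=\mathrm{Li}_{\mathbf s}(\mathbf 1).$$

Let $\sigma$ be the substitution $z\mapsto z^q$, which fixes $\theta$, and put $u=\theta-z$. Then $\ell_{d+1}=u\,\sigma\ell_d$. Separating the terms with $d_r>0$ from those with $d_r=0$ gives
$$F_{\mathbf s}=u^{-\operatorname{wt}\mathbf s}\,\sigma F_{\mathbf s}+u^{-\operatorname{wt}\mathbf s'}\,\sigma F_{\mathbf s'},\qquad \mathbf s'=(s_1,\dots,s_{r-1}). \tag{9}$$
The second term is absent for $\mathbf s=\varnothing$. Note that $\mathbf s\in J$ implies $\mathbf s'\in J$.

### Step 1. The series $F_{\mathbf s}$, $\mathbf s\in J$, are linearly independent over $K(z)$

List $J$ in order of non-decreasing weight. Suppose that $F_{\mathbf t}$ is the first series that depends on its predecessors, and put $m=\operatorname{wt}\mathbf t$. Write
$$\sum_{\mathbf s}a_{\mathbf s}F_{\mathbf s}=0,\qquad a_{\mathbf s}\in K(z),\quad a_{\mathbf t}=1, \tag{10}$$
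where $a_{\mathbf s}=0$ if $\mathbf s\notin J$ or $\mathbf s$ comes after $\mathbf t$.

The $\sigma F_{\mathbf s}$ with $\mathbf s$ before $\mathbf t$ are independent, since by (9) their span contains the equally many independent series $F_{\mathbf s}$. We obtain two relations among the $\sigma F_{\mathbf s}$ with $\mathbf s$ up to $\mathbf t$. One comes from applying $\sigma$ to (10). The other comes from substituting (9) into (10) and multiplying by $u^m$. In both, $\sigma F_{\mathbf t}$ has coefficient $1$, so they coincide:
$$\sigma a_{\mathbf s}=u^{m-\operatorname{wt}\mathbf s}\Big(a_{\mathbf s}+\sum_{q\nmid j}a_{(\mathbf s,j)}\Big)\qquad\text{for all }\mathbf s. \tag{11}$$

We now reduce modulo $\theta$. Multiply all the $a_{\mathbf s}$ by one power of $\theta$, so that they lie in the discrete valuation ring $A[z]_{(\theta)}$ and their residues $b_{\mathbf s}\in\mathbb F_q(z)$ are not all zero. The linear relation in (10) and the equations (11) still hold. Clear denominators prime to $\theta$ in (10) and reduce. Since $F_\varnothing=1$, we see that $b_{\mathbf s}\neq0$ for some *nonempty* $\mathbf s$.

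Choose $y$ with $y^{q-1}=-1/z$, and put $h_{\mathbf s}=y^{m-\operatorname{wt}\mathbf s}\,b_{\mathbf s}\in\mathbb F_q(y)$. Modulo $\theta$, the map $\sigma$ becomes the $q$-th power map, and $u$ becomes $y^{1-q}$. So (11) becomes
$$h_{\mathbf s}^{\,q}-h_{\mathbf s}=\sum_{q\nmid j}h_{(\mathbf s,j)}\,y^j. \tag{12}$$

Let $(\mathbf s,k)$ be an index of maximal length with $h_{(\mathbf s,k)}\ne0$. By (12) and maximality, each $h_{(\mathbf s,j)}$ equals its own $q$-th power, and so lies in $\mathbb F_q$. For this $\mathbf s$, the right side of (12) is thus a nonzero polynomial in $y$ whose degree is not divisible by $q$.

But if $h\in\mathbb F_q(y)$ and $h^q-h$ has a pole at $y=\infty$, then the order of that pole is divisible by $q$. This contradiction completes Step 1.

### Step 2. From series to values

Fix $w$. Let $F$ be the column vector of the $F_{\mathbf s}$ with $\mathbf s\in J$ and $\operatorname{wt}\mathbf s\le w$, and let $\nu$ be its length. By (9),
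$$u^wF(z)=M(z)F(z^q),$$
where $M$ is triangular, has nonzero diagonal entries, and has all its entries in $\{0,1,u,\dots,u^w\}$. Put $z_n=\theta^{q^n}$ for $n\ge1$, so that $|u(z_n)|=|z_n|$.

Suppose that $\rho_1F(z_1)=0$ for some nonzero row vector $\rho_1\in A^\nu$. Define $\rho_{n+1}=\rho_nM(z_n)$. Using the maximum norm, we have for all $n\geq1$
$$0\ne\rho_n\in A^\nu,\qquad \rho_nF(z_n)=0,\qquad |\rho_n|\le|\rho_1|\,|z_1\cdots z_{n-1}|^w\le|\rho_1|\,|z_n|^w. \tag{13}$$

For each $k>w$, choose $0\ne Q_k\in A[z]$ and a column $P_k\in A[z]^\nu$ with
$$Q_kF-P_k\in z^{-k}A[\![1/z]\!]^\nu .$$
This is possible because the vanishing of the coefficients of $z^{-1},\dots,z^{-(k-1)}$ in $Q_kF$ imposes only finitely many linear conditions on $Q_k\in K[z]$. We take a nonzero solution, clear denominators, and let $P_k$ be the polynomial part of $Q_kF$.

*The vectors $P_k$ span $K(z)^\nu$.* Otherwise some nonzero row $a\in K[z]^\nu$ annihilates all of them. Then $Q_k\cdot aF=a(Q_kF-P_k)$, so $\deg_z(aF)\le\deg_za-k$ for every $k>w$. This forces $aF=0$, contrary to Step 1.

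So some $\nu$ of the $P_k$ form a matrix $B(z)$ with $\det B\ne0$. For each of these columns, the series $Q_kF-P_k$ converges for $|z|>|\theta|$, and hence is $O(|z|^{-k})$ as $|z|\to\infty$. By (13),
$$|\rho_nP_k(z_n)|=\big|\rho_n\,(Q_kF-P_k)(z_n)\big|=O\big(|z_n|^{w-k}\big)\longrightarrow0\qquad(n\to\infty).$$
But $\rho_nP_k(z_n)$ lies in $A$, so it is zero for all large $n$.

Thus $\rho_nB(z_n)=0$ for all large $n$. Since $\rho_n\neq0$, the nonzero polynomial $\det B$ has infinitely many roots, a contradiction. So the entries of $F(\theta^q)$ are linearly independent over $K$. As $w$ was arbitrary, Proposition 3 follows. ∎

This completes the proof of Theorem 1.

## 6. The dimension bound

Tsui's application [Ts1, Theorem 4.3], the upper bound in Shi's dimension conjecture [Shi], also follows directly.

**Corollary 6.** *The $K$-span of the finite multiple zeta values of weight $w$ has dimension at most the coefficient of $X^w$ in*
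$$\frac{1-X^{q-1}}{1-X-\dots-X^q}.$$

*Proof.* By Proposition 3 and $\lim g=0$, equality holds in Lemma 5. Moreover,
$$\sum_w\#J_w\,X^w=\Big(1-\sum_{j\ge1,\ q\nmid j}X^j\Big)^{-1}=\frac{1-X^q}{1-X-\dots-X^q}.$$
An element of $R_w$ is determined by its values at $d\ge1$, since it is constant if $w=0$ and vanishes at $d=0$ if $w>0$. By (4), neither $g$ nor $H_{(q-1)}$ vanishes at any $d\ge1$. So multiplication by either is injective on $R_w$.

For $g$, this gives $\sum_w\dim R_w\,X^w=1/(1-X-\dots-X^q)$. The span in question is $\operatorname{red}R_w$, which is a quotient of $R_w/H_{(q-1)}R_{w-q+1}$. The latter has dimension $\dim R_w-\dim R_{w-q+1}$, which is the stated coefficient. ∎
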